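\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainproblem}{Main Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cAP}{\mathcal{AP}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Dold coefficients of Morse--Smale diffeomorphisms]{Which sequences are realizable as Dold coefficients of a Morse--Smale diffeomorphism of a surface}
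\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lefschetz numbers of the iterates of a map $f$ are encoded by its Dold coefficients $a_n(f)$. The support of this sequence is the set of algebraic periods of $f$. Graff, Marzantowicz, Michalak and Myszkowski proved that every finite set is the set of algebraic periods of a Morse--Smale diffeomorphism of some surface.

We determine, for every closed surface, all sequences of Dold coefficients of its Morse--Smale diffeomorphisms. Apart from explicit parity conditions, a sequence occurs if and only if the associated characteristic polynomial is a product of polynomials $\Phi_n(t^m)$, where $\Phi_n$ is cyclotomic and $n$ has at most two prime divisors. We also determine which pairs of finite sets occur as the algebraic periods and the minimal periods of one Morse--Smale diffeomorphism. Finally, we give sharp bounds for the least genus realizing a given set of algebraic periods, and we show that computing this genus is NP-hard.
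\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $f$ be a homeomorphism of a closed connected surface, and let $\per(f)$ be the set of minimal periods of its periodic points. A classical source of information about this set is the sequence of Lefschetz numbers $L(f^n)$. It has a unique periodic expansion
\[
L(f^n)=\sum_{k\geq1}a_k(f)\reg_k(n),\qquad
\reg_k(n)=\begin{cases}k&\text{if }k\mid n,\\0&\text{otherwise.}\end{cases}
\]
The \emph{Dold coefficients} $a_k(f)$ are integers \cite{Dold}, and $\cAP(f)=\{k:a_k(f)\neq0\}$ is the set of \emph{algebraic periods} of $f$.

Let $P_f(t)$ be the characteristic polynomial of $f$ on rational first homology. The number $\reg_k(n)$ is the sum of the $n$th powers of the roots of $t^k-1$. Hence, when $\cAP(f)$ is finite,
\begin{equation}\label{eq:P}
P_f(t)=E(t)\prod_{n\geq1}(t^n-1)^{-a_n(f)}.
\end{equation}
Here $E=(t-1)^2$ if $f$ preserves an orientation, $E=t^2-1$ if it reverses one, and $E=t-1$ if the surface is non-orientable. The exponents in such a product are unique, so $P_f$ and $(a_n(f))$ determine each other.

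Answering a question of Llibre and Sirvent, Graff, Marzantowicz, Michalak and Myszkowski \cite{GMMM} showed that every finite set $\cA\subset\NN$ equals $\cAP(f)$ for a Morse--Smale diffeomorphism $f$ of some surface. The surface may be orientable or not, and $f$ can reverse orientation exactly when $\cA\subset2\NN$. Their construction gives one particular sequence with support $\cA$, on a surface whose genus depends on $\cA$. This leaves the following question.

\begin{mainproblem}
Given a closed surface, which sequences of integers are the Dold coefficients of its Morse--Smale diffeomorphisms?
\end{mainproblem}

Two later papers come closest to it. Graff, Marzantowicz and Michalak \cite{GMM} described the finitely supported sequences realized by arbitrary orientation-preserving homeomorphisms: the right-hand side of \eqref{eq:P} has to be a polynomial in which the roots $\pm1$ have even multiplicities. Koberda and Michalak \cite{KM} found that Morse--Smale classes obey further restrictions. They proved that a single cyclotomic polynomial $\Phi_n$, $n\geq3$, is realized by an orientation-preserving class of this kind if and only if $n$ has at most two distinct prime divisors. This does not settle the case of reducible polynomials, because realizability does not pass to factors. For instance, $\Phi_{30}\Phi_6=\Phi_6(t^5)$ is realizable and $\Phi_{30}$ is not.

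We solve the Main Problem for all closed surfaces and both orientation behaviors.

\begin{definition}\label{def:admissible}
A polynomial is \emph{admissible} if it is a (possibly empty) product of polynomials $\Phi_n(t^m)$, where $m\geq1$ and $n\geq1$ has at most two distinct prime divisors.
\end{definition}

\begin{theorem}\label{thm:main}
A sequence of integers $(a_n)$ is the sequence of Dold coefficients of a Morse--Smale diffeomorphism of a closed surface, of the type indicated below, if and only if it has finite support and satisfies the corresponding condition.
\begin{enumerate}
\item \emph{Orientation-preserving:} $(t-1)^2\prod(t^n-1)^{-a_n}$ is an admissible polynomial, and the sums $\sum a_{2n-1}$ and $\sum a_{2n}$ are even.
\item \emph{Orientation-reversing:} $(t^2-1)\prod(t^n-1)^{-a_n}$ is an admissible polynomial, $a_n=0$ for all odd $n$, and $\sum a_{4n}$ is even.
\item \emph{Non-orientable:} $(t-1)\prod(t^n-1)^{-a_n}$ is an admissible polynomial.
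\end{enumerate}
In each case the surface is determined by its Euler characteristic $\sum na_n$.
\end{theorem}

\begin{example}
Let $p,q,r$ be distinct primes, and suppose that $(a_n)$ is supported on the divisors of $pqr$ and that \eqref{eq:P} defines a polynomial. By Lemma~\ref{lem:algebra}(c) below, it is admissible exactly when each factor $\Phi_{pqr}$ can be matched with its own factor $\Phi_{pq}$, $\Phi_{pr}$ or $\Phi_{qr}$. This amounts to the inequality $a_{pq}+a_{pr}+a_{qr}+2a_{pqr}\leq0$. In general, linear inequalities and parities do not suffice (Proposition~\ref{prop:convex}).
\end{example}

For a Morse--Smale diffeomorphism, $n\in\cAP(f)$ implies that $n$ or $n/2$ belongs to $\per(f)$ \cite[Corollary 3.3.10]{JM}. Our second result says that, with one exception, there is no further relation between the two sets. In particular, every non-empty finite set equals both $\cAP(f)$ and $\per(f)$ for some $f$. For earlier work on prescribing periodic orbits within particular isotopy classes, see \cite{Bat,Nar}.

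\begin{theorem}\label{thm:periods}
Let $\cA,\cP\subset\NN$ be finite and $\cP\neq\emptyset$. A Morse--Smale diffeomorphism $f$ of a closed surface with $\cAP(f)=\cA$ and $\per(f)=\cP$ exists
\begin{enumerate}
\item in the orientation-preserving case, and also in the non-orientable case, if and only if $\cA\subset\cP\cup2\cP$;
\item in the orientation-reversing case if and only if $\cA\subset(\cP\cup2\cP)\cap2\NN$ and, when $\cA=\emptyset$, the set $\cP$ has at most two odd elements.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:final} we apply Theorem~\ref{thm:main} to the problem, raised in \cite{GMM}, of the least genus realizing a given set of algebraic periods.

The main new step is the necessity of admissibility. It starts from Nielsen's formula for periodic maps \cite{Nielsen} (see \cite{KM} for a modern proof) and from the splitting of homology along a dual graph, which is familiar from degenerations of curves. For the realization we use the periodic models and the cyclic permutation construction of \cite{KM}, and the gluing along cylinders of \cite{GMMM}. We carry these out with invariant Morse functions, in order to control the periodic points.

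\section{Morse--Smale isotopy classes and invariant Morse functions}\label{sec:classes}

All surfaces are closed, and they are connected unless stated otherwise. We call a homeomorphism $h$ of $M$ \emph{of algebraically finite type} if it preserves a closed regular neighborhood $U$ of a (possibly empty) family of disjoint simple closed curves and is periodic on the closure of $M\setminus U$. The components of $U$ are annuli and M\"obius bands. The proof of necessity uses the following known facts.

\begin{theorem}[Shub \cite{Shub}, da Rocha \cite{Rocha}]\label{thm:known}
Let $f$ be a Morse--Smale diffeomorphism of a surface $M$, orientable or not. Then all roots of $P_f$ are roots of unity. If $\chi(M)<0$, then $f$ is isotopic to a homeomorphism of algebraically finite type.
\end{theorem}

Da Rocha also proved the converse of the last statement; see \cite{GMP} for another construction. We need a version which keeps track of periods.

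\begin{definition}
A \emph{Morse pair} $(h,F)$ on a possibly disconnected surface consists of a diffeomorphism $h$ and a Morse function $F$ with $F\circ h=F$. An $h$-orbit of critical points of length $m$ is \emph{direct} or \emph{reversing} according as $h^m$ preserves or reverses the local orientation at its points.
\end{definition}

\begin{lemma}\label{lem:MS}
If $(h,F)$ is a Morse pair, then $h$ is isotopic to a Morse--Smale diffeomorphism $f$ such that $\per(f)$ is the set of lengths of the critical orbits.
\end{lemma}

\begin{proof}
Let $\phi$ be the time-one map of $-\nabla F$ for some metric, and put $f_0=\phi\circ h$. Then $f_0=h$ on the critical set, and $F\circ f_0<F$ elsewhere. So the non-wandering set of $f_0$ is the critical set, and there are no cycles. At critical points, $Dh$ preserves the Hessian form of $F$, while $D\phi$ strictly decreases its value on every non-zero vector. Hence the derivative of a return map of $f_0$ strictly decreases a quadratic form, and has no eigenvalue of modulus one. All periodic points are therefore hyperbolic.

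By Smale's $\Omega$-stability theorem \cite{Smale}, every diffeomorphism $C^1$-close to $f_0$ is conjugate to $f_0$ on the non-wandering sets. Choose a nearby $f$ with the Kupka--Smale property.
\end{proof}

Morse functions are dense among the smooth functions invariant under a finite group \cite{Was}. Thus every periodic diffeomorphism belongs to a Morse pair. Moreover, finitely many orbits may be prescribed as local minima or local maxima: start from an invariant function with these non-degenerate extrema and perturb it away from them.

\begin{lemma}\label{lem:glue}
Let $(h,F)$ and $(h',F')$ be Morse pairs on $M$ and $M'$. Let $X$ be an orbit of local minima of $F$ and $X'$ an orbit of local maxima of $F'$, both of length $m$, and both direct or both reversing. Remove small discs around $X$ and $X'$, and join the corresponding boundary circles by $m$ tubes. The new surface carries a Morse pair $(h'',F'')$ such that $h''$ agrees with $h$ and $h'$ off the tubes, and whose critical orbits are those of the given pairs other than $X$ and $X'$. If the orbits are direct, then
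\begin{equation}\label{eq:glue}
L(h''^{\,n})=L(h^n)+L(h'^{\,n})-2\reg_m(n).
\end{equation}
\end{lemma}

\begin{proof}
Take discs bounded by level circles, so that they are permuted cyclically. Identify the circles in each orbit by means of $h^j$ and $h'^{\,j}$, $0\leq j<m$. Subtract a large constant from $F'$, and extend the two functions over the tubes as a height function. Let $h''$ send each tube but the last identically onto the next one. Send the last tube to the first by a level-preserving map which interpolates smoothly between the circle diffeomorphisms $h^m$ and $h'^{\,m}$. This is possible because they have the same degree. Formula \eqref{eq:glue} follows from the Mayer--Vietoris sequence: each of the two families of discs contributes $\reg_m$, and the circles contribute $0$.
\end{proof}

Changing the signs of the functions exchanges the roles of minima and maxima. If $M$ and $M'$ are oriented and $h,h'$ both reverse orientation, attach the first tube compatibly with the orientations. Then so are the others, and $h''$ reverses an orientation.

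The following special case will be used most often. A \emph{block} is a Morse pair $(u,G)$ on an orientable surface $S$, together with a local maximum fixed by $u$. Let $M'$ consist of $m$ copies of $S$, permuted cyclically with return map $u$. Applying Lemma~\ref{lem:glue} to this $M'$ is called \emph{inserting the block at $X$}. The new surface is the connected sum of $M$ with $m$ copies of $S$. So $h''$ is of the same one of the three types as $h$, and
\begin{equation}\label{eq:insert}
P_{h''}(t)=P_h(t)\,P_u(t^m).
\end{equation}

\section{Proof of main theorem}\label{sec:proof}

\subsection{Admissible polynomials}
We write $[n]=t^n-1$, and $p,q$ always denote distinct primes. Thus
\[
\Phi_p(t^m)=\frac{[pm]}{[m]},\qquad \Phi_{pq}(t^m)=\frac{[pqm]\,[m]}{[pm]\,[qm]}.
\]
The order of every root of $\Phi_{pq}(t^m)$ is divisible by $pq$, and $\Phi_{nm}$ divides $\Phi_n(t^m)$. Admissibility is preserved by products and by the substitutions $t\mapsto t^m$.

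\begin{lemma}\label{lem:algebra}
\begin{enumerate}
\item[(a)] If $a\mid N$, then $[N]/[a]$ is a product of polynomials $\Phi_p(t^m)$.
\item[(b)] For all $a,b$, the quotient $[\lcm(a,b)]\,[\gcd(a,b)]/([a]\,[b])$ is a product of polynomials $\Phi_{pq}(t^m)$.
\item[(c)] Every admissible polynomial is a product of polynomials of the forms $t-1$, $\Phi_{p^k}(t)$ and $\Phi_{pq}(t^m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), pass from $a$ to $N$ by multiplying by one prime at a time.

For (b), write $a=dp_1\cdots p_r$ and $b=dq_1\cdots q_s$, where $d=\gcd(a,b)$ and the primes $p_i$ differ from the primes $q_j$. Put $m_{ij}=dp_1\cdots p_{i-1}q_1\cdots q_{j-1}$. The product $\prod_{i,j}\Phi_{p_iq_j}(t^{m_{ij}})$ telescopes to the given quotient.

For (c), use $\Phi_{pn}(t)=\Phi_n(t^p)$ for $p\mid n$ to reduce to the factors $[m]$, $\Phi_p(t^m)$ and $\Phi_{pq}(t^m)$. By (a), the first is $t-1$ times a product of factors of the second kind. The identity $\Phi_p(t^{qm})=\Phi_{pq}(t^m)\Phi_p(t^m)$ reduces the second kind to the case where $m$ is a power of $p$.
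\end{proof}

\begin{lemma}\label{lem:sort}
Let $n_1,\dots,n_r$ be divisors of $N$, let $c\in\ZZ$, and let $E$ be a product of factors $t\pm1$. If $P=E\,[N]^c/([n_1]\cdots[n_r])$ is a polynomial, then it is admissible.
\end{lemma}

\begin{proof}
Adding copies of $N$ to the list, we may assume that $c\geq0$. By repeatedly replacing two entries of the list with their greatest common divisor and least common multiple, we turn it into a chain $s_1\mid s_2\mid\dots\mid s_r\mid N$. Lemma~\ref{lem:algebra}(b) gives
\[
P=Q\cdot E\,[N]^c/([s_1]\cdots[s_r]),
\]
where $Q$ is a product of polynomials $\Phi_{pq}(t^m)$. If $c\geq r$, we are done by Lemma~\ref{lem:algebra}(a). Otherwise put $k=r-c$ and write $P=QVW$, where
\[
V=\prod_{i>k}\frac{[N]}{[s_i]},\qquad W=\frac{E}{[s_1]\cdots[s_k]}.
\]
The polynomials $Q$ and $V$ are admissible. Let $\xi$ be a root of $[s_k]$ whose order is $1$ or a prime power. Neither $Q$ nor $V$ vanishes at $\xi$, so $W$ has no pole there. It follows that $s_k$ has no prime power divisor greater than $2$. Thus $s_k\leq2$, and $W$ has no poles at all. So $W$ is a product of factors $t\pm1$.
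\end{proof}

\subsection{The restrictions}

\begin{lemma}\label{lem:periodic}
If $h$ is a periodic homeomorphism of a surface $M$, then $P_h$ is admissible.
\end{lemma}

\begin{proof}
We may assume that $h$ is an isometry of some metric. Let $N$ be its order. The stabilizer of a point is a cyclic subgroup of $O(2)$, so it consists of rotations or is generated by a reflection. Let $n_1,\dots,n_r$ be the lengths of the orbits whose stabilizer is a non-trivial group of rotations.

If $N\nmid n$, the fixed point set of $h^n$ consists of circles and of those of the above orbits for which $n_i\mid n$. The Lefschetz number of an isometry is the Euler characteristic of its fixed point set. Hence, for all $n$,
\[
L(h^n)=\sum_i\reg_{n_i}(n)-c\reg_N(n),\qquad c=\frac1N\Big(\sum_in_i-\chi(M)\Big).
\]
The number $c$ is an integer, because the Dold coefficients are. By \eqref{eq:P} we obtain Nielsen's formula
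\begin{equation}\label{eq:nielsen}
P_h=E\,[N]^c/([n_1]\cdots[n_r]),
\end{equation}
and Lemma~\ref{lem:sort} applies.
\end{proof}

\begin{lemma}\label{lem:graph}
The characteristic polynomial of an automorphism of a finite directed graph on its first homology is admissible.
\end{lemma}

\begin{proof}
By the cellular chain complex, this polynomial is the product of the factors $[k]$ over the lengths $k$ of the orbits of edges and of connected components, divided by the corresponding product over the orbits of vertices. Start from the set of vertices, for which it is $1$, and add one orbit of edges at a time. Let $k$ be the length of the new orbit.

Suppose that its edges join two different orbits of components, of lengths $a$ and $b$. Then $a$ and $b$ divide $k$, and the two orbits merge into one of length $\gcd(a,b)$. The polynomial is multiplied by $[k]\,[\gcd(a,b)]/([a]\,[b])$. Suppose instead that both ends lie in a single orbit of components, of length $a$. Then $a\mid k$, this orbit is replaced by one of some length $a'$, and the polynomial is multiplied by $[k]\,[a']/[a]$. Both factors are admissible by Lemma~\ref{lem:algebra}.
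\end{proof}

\begin{proposition}\label{prop:necessity}
If $h\colon M\to M$ is of algebraically finite type, then $P_h$ is admissible.
\end{proposition}

\begin{proof}
Let $U$ be as in Section~\ref{sec:classes}, and put $C=\partial U$. Cut $M$ along $C$ and cap all the boundary circles with discs. We obtain a closed, possibly disconnected surface $\hat M$, with a homeomorphism $\hat h$ extending $h$ by coning. The components coming from $U$ are spheres and projective planes, which have no rational first homology. On the other components $\hat h$ is periodic. An orbit of $m$ components with return map $u$ contributes the factor $P_u(t^m)$ to $P_{\hat h}$. So $P_{\hat h}$ is admissible by Lemma~\ref{lem:periodic}.

Let $\tilde M$ be the orientation double cover of $M$, whose points are the local orientations of $M$. It has a natural lift $\tilde h$ of $h$. Let $\Gamma$ be the dual graph of the preimage $\tilde C$ of $C$ in $\tilde M$, with edges directed away from the preimage of $U$. Then $\tilde h$ induces an automorphism of $\Gamma$. Let $Q$ be its characteristic polynomial on $H_1(\Gamma)$. We claim that
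\begin{equation}\label{eq:split}
P_h=P_{\hat h}\cdot Q.
\end{equation}
Together with Lemma~\ref{lem:graph}, this proves the proposition.

Fix $n\geq1$. Let $v$, $e$ and $c$ be the numbers of vertices, edges and connected components of $\Gamma$ preserved by $\tilde h^n$. For a homeomorphism of a closed surface, connected or not, the sum of the traces on rational $H_0$ and $H_2$ is the number of components of the orientation cover preserved by the natural lift. Indeed, an invariant component of the surface contributes $2$, $0$ or $1$ to both numbers, according as its orientation is preserved, is reversed or does not exist. The components of $\Gamma$ correspond to those of $\tilde M$, and its vertices correspond to the components of the orientation cover of $\hat M$. Hence
\[
\tr H_1(h^n)=c-L(h^n),\qquad \tr H_1(\hat h^n)=v-L(\hat h^n).
\]

By the Mayer--Vietoris sequence, each circle $\gamma$ of $C$ preserved by $h^n$ contributes
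\[
2-L(h^n|_\gamma)=1+\deg(h^n|_\gamma)
\]
to $L(\hat h^n)-L(h^n)$, and there are no other contributions. The map $h^n$ preserves the two sides of $\gamma$, because only one of them lies in $U$. So $\tilde h^n$ preserves both lifts of $\gamma$ if the degree is $1$, and exchanges them if it is $-1$. Thus $L(\hat h^n)-L(h^n)=e$, and
\[
\tr H_1(h^n)-\tr H_1(\hat h^n)=c-v+e.
\]
The right-hand side is the trace of $\tilde h^n$ on $H_1(\Gamma)$. Since this holds for all $n$, we get \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity]
Let $f$ be a Morse--Smale diffeomorphism of $M$. By Theorem~\ref{thm:known}, $P_f$ is a product of cyclotomic polynomials, so $\cAP(f)$ is finite. If $\chi(M)\geq0$, then $\deg P_f\leq2$ and $P_f$ is admissible. If $\chi(M)<0$, then $P_f$ is admissible by Theorem~\ref{thm:known} and Proposition~\ref{prop:necessity}.

The remaining conditions come from linear algebra (cf.\ \cite{BF,GMM,GMMM}). Let $M$ be orientable, and let $\varepsilon=\pm1$ be the degree of $f$. The intersection form pairs the generalized eigenspaces of $\xi$ and $\varepsilon/\xi$ non-degenerately. In particular, the multiplicity of $\xi$ is even when $\xi^2=\varepsilon$. For $\varepsilon=1$, the multiplicities of $1$ and $-1$ are $2-\sum a_n$ and $-\sum a_{2n}$, which gives (1). For $\varepsilon=-1$, the multiplicity of $i$ is $-\sum a_{4n}$. Moreover, the spectrum is then invariant under $\xi\mapsto-1/\xi=-\bar\xi$ and under conjugation. So $P_f$ is a polynomial in $t^2$, which means that $a_n=0$ for odd $n$.
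\end{proof}

\subsection{The realization}
Let $\cR$ be the set of polynomials $P_u$ of orientation-preserving blocks.

\begin{proposition}\label{prop:blocks}
The set $\cR$ contains every admissible polynomial in which the roots $1$ and $-1$ have even multiplicities.
\end{proposition}

\begin{proof}
The identity of the sphere gives $1\in\cR$. Choose for it a Morse function with two local minima and insert a block at each of them. By \eqref{eq:insert}, $\cR$ is closed under products. Next take a rotation of the sphere of order $m$, with a local maximum at a pole and a free orbit of local minima. Inserting a block at this orbit shows that $\cR$ is closed under $t\mapsto t^m$.

By Lemma~\ref{lem:algebra}(c), it remains to realize $(t\pm1)^2$, $\Phi_4$, $\Phi_p$ for odd $p$, and $\Phi_{pq}$. The first three are given by the maps $\mp I$ and the rotation by $\pi/2$ of the square torus. For the others, take the cyclic covers of the sphere of degrees $p$ and $pq$, branched over three points with monodromies $(1,1,-2)$ and $(p,q,-p-q)$ respectively. The generator of the deck group has three non-free orbits, of lengths $(1,1,1)$ and $(p,q,1)$ respectively. In both cases $c=1$ in \eqref{eq:nielsen}, so the polynomials are $\Phi_p$ and $\Phi_{pq}$. All these maps are periodic and have a fixed point, so they define blocks.
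\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
Let $P$ be the polynomial in the statement. By \eqref{eq:P} and Lemma~\ref{lem:MS}, it suffices to find a Morse pair $(h,F)$ of the required type with $P_h=P$. In case (1) this is Proposition~\ref{prop:blocks}.

(2) Here $P(t)=R(t^2)$, and the root $-1$ of $R$ has even multiplicity $-\sum a_{4n}$. We first check that $R$ is admissible. The polynomials $[n]$ freely generate a multiplicative abelian group. Let $\lambda$ be its endomorphism given by $\lambda[n]=[n/\gcd(n,2)]$, so that $\lambda P=R$. For $n\in\{1,p,pq\}$, the image of $\Phi_n(t^m)$ under $\lambda$ is $\Phi_n(t^{m/2})$ if $m$ is even, $\Phi_n(t^m)$ if $nm$ is odd, and $1$ otherwise. Thus $R$ is admissible.

By Lemma~\ref{lem:algebra}(c) and Proposition~\ref{prop:blocks}, $R=(t-1)^\delta R_0$ with $\delta\in\{0,1\}$ and $R_0\in\cR$. Take a reflection of the sphere if $\delta=0$, and the reflection $\operatorname{diag}(1,-1)$ of the torus if $\delta=1$. Its polynomial is $(t^2-1)^\delta$. Choose an invariant Morse function with a free orbit of local minima. This orbit is direct and has length $2$. Inserting there a block with polynomial $R_0$ gives $P$.

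(3) Similarly, $P=DP_0$ with $P_0\in\cR$ and $D\in\{1,\,t-1,\,t+1,\,t^2-1\}$. Take the identity or the half-turn of the sphere, and blow up a non-empty finite invariant set $Z$ which avoids the north pole. That is, replace each point of $Z$ by a cross-cap. We get a periodic map of a non-orientable surface. Its rational first homology is spanned by the cross-caps, with the single relation that their sum is zero. So its polynomial is that of the permutation of $Z$, divided by $t-1$. The four values of $D$ are obtained when $Z$ is, respectively, one fixed point, two fixed points, an orbit of length $2$, and such an orbit together with the south pole. Make the north pole a local minimum and insert there a block with polynomial $P_0$.
\end{proof}

\subsection{Prescribing the periodic points}

\begin{proof}[Proof of Theorem~\ref{thm:periods}]
The inclusion $\cA\subset\cP\cup2\cP$ was recalled in the introduction, and $\cA\subset2\NN$ in case (2) is part of Theorem~\ref{thm:main}. If $\cA=\emptyset$ in case (2), the surface is a torus. By Handel's theorem \cite{Handel}, conjectured in \cite{BF}, an orientation-reversing homeomorphism of a surface of genus $g$ with $g+2$ distinct odd periods has positive entropy. So $\cP$ has at most two odd elements. For the converse we construct Morse pairs and apply Lemma~\ref{lem:MS}.

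\smallskip
\emph{Step 1: changing the coefficients.} The function $\cos x+\cos y$ on the torus is invariant under $I$, $-I$ and $J=\operatorname{diag}(1,-1)$, and these maps fix its four critical points. Insert one of these blocks at an orbit of local minima of length $m$, which must be direct for $\pm I$ and reversing for $J$. The set of lengths of critical orbits does not change, and there is again an orbit of local minima of the same length and kind. By \eqref{eq:insert}, the only changes of the Dold coefficients are as follows:
\begin{itemize}
\item $I$ lowers $a_m$ by $2$;
\item $-I$ raises $a_m$ by $2$ and lowers $a_{2m}$ by $2$;
\item $J$ lowers $a_{2m}$ by $1$.
\end{itemize}
So at a direct orbit we can lower $a_m$ alone, or $a_{2m}$ alone (using $I$ and $-I$). At a reversing orbit we can lower $a_{2m}$ alone.

\smallskip
\emph{Step 2: case (1).} Let $\cP=\{n_1,\dots,n_r\}$. On the torus with angular coordinates $(\theta,s)$, the function $\cos rs$ has $r$ circles of minima and $r$ circles of maxima. Choose bump functions $\beta_i(s)$ with disjoint supports, such that $\beta_i=1$ near the $i$th circle of each kind. For small $\epsilon>0$ put
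\[
F=\cos rs+\epsilon\sum_i\beta_i(s)\cos n_i\theta,\qquad h(\theta,s)=(\theta+\rho(s),s).
\]
Here $\rho$ is a smooth real function, equal to $2\pi/n_i$ near the support of $\beta_i$ and equal to $0$ near some circle $s=s_0$ outside these supports. This is a Morse pair. Its critical orbits have lengths $n_1,\dots,n_r$, and there is a direct orbit of local minima of each length. Cutting along $s=s_0$ and regluing by $\theta\mapsto-\theta$ gives such a pair on the Klein bottle. In both cases $h$ is isotopic to the identity, so all $a_n$ vanish. By Step~1 we can now make $a_n$ negative for each $n\in\cA$, without changing the other coefficients.

\smallskip
\emph{Step 3: caps.} On the unit sphere with cylindrical coordinates $(\theta,z)$, consider
\[
h_n(\theta,z)=(\theta+2\pi/n,-z),\qquad F_n=z^2+\epsilon\beta(z)\cos n\theta,
\]
where $\beta$ is an even bump function equal to $1$ near $0$. The poles form a direct orbit of local maxima of length $2$. The other critical points lie on the equator and form two orbits of length $n$. One of them consists of local minima, and it is direct exactly when $n$ is even. The Lefschetz sequence of $h_n$ is $\reg_2$.

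Suppose that an orientation-reversing Morse pair has a direct orbit of local extrema of length $2$. By \emph{capping it with period $n$} we mean gluing $(h_n,F_n)$ to it along the poles if it consists of minima, and $(h_n,-F_n)$ if it consists of maxima. By \eqref{eq:glue}, this subtracts $\reg_2$ from the Lefschetz sequence.

\smallskip
\emph{Step 4: case (2) with $\cA=\emptyset$.} Choose $n_1,n_2\in\cP$, possibly equal, so that all other elements of $\cP$ are even. Start from $(h_{n_1},-F_{n_1})$, which has a direct orbit of local minima of length $2$. For each even $n\in\cP$ in turn, insert at this orbit the following block: a rotation of the sphere of order $n/2$, with a local maximum and a local minimum at the poles and at least one further critical orbit. This creates critical orbits of length $n$ and a new direct orbit of local minima of length $2$, and it does not change the Lefschetz numbers. Finally, cap the last such orbit with period $n_2$. All Lefschetz numbers now vanish, and the set of lengths is $\cP$.

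\smallskip
\emph{Step 5: case (2) with $\cA\neq\emptyset$.} Choose $k\in\cP$ such that $k$ or $2k$ lies in $\cA$, and put $b=|\cP|$. Take the sphere with the reflection $\sigma=h_1$ and the function $F_b$. At each of its $b$ local minima form the equivariant connected sum with a copy of $(\sigma,-F_1)$, at the equatorial maximum of that copy. The result is a sphere with a reflection and an invariant Morse function. Each open hemisphere contains one local maximum and $b$ local minima, and all other critical points lie on the equator.

Take a $k$-fold cyclic cover of one closed hemisphere, totally ramified over these $b+1$ points, and let $Y$ be its double. Let $\sigma$ exchange the two halves of $Y$, let $\tau$ be a generator of the deck group acting on both halves, and put $h=\sigma\tau$. Pull back the function. Near a ramification point it has the form $\mathrm{const}\pm|w|^{2k}$, and there we replace it by a monotone function of $|w|$ with a non-degenerate extremum. We obtain an orientation-reversing Morse pair on $Y$. It has $b+1$ direct orbits of extrema of length $2$, of which $b$ consist of minima. All other critical points are fixed by $\sigma$, so their orbits have length $k$.

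Let $N=\lcm(2,k)$. For odd $n$ we have $L(h^n)=0$. For even $n$ with $N\nmid n$, the map $h^n=\tau^n$ has exactly $2(b+1)$ fixed points. Also $\chi(Y)=2(b+1)-2bk$. So the Lefschetz sequence of $h$ is
\[
(b+1)\reg_2-\frac{2bk}{N}\reg_N.
\]
Cap the $b$ orbits of minima, using each period from $\cP$ once, and cap the orbit of maxima with period $k$. The set of lengths is now $\cP$. For each $n\in\cP$ there is an orbit of local minima of length $n$, direct for even $n$ and reversing for odd $n$.

The only non-zero Dold coefficient is $a_{2k}=-b$ if $k$ is odd, and then $2k\in\cA$. It is $a_k=-2b$ if $k$ is even. If $k$ is even and $k\notin\cA$, insert the block $-I$ at an orbit of length $k$, $b$ times, which gives $a_k=0$ and $a_{2k}=-2b$. In all cases the coefficients are now non-positive and supported in $\cA$. By Step~1 we can make $a_n$ negative for every $n\in\cA$.
\end{proof}

\section{Final discussion and applications}\label{sec:final}

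\subsection{The minimal genus}
Let $g^+(\cA)$, $g^-(\cA)$ and $g^{\rm no}(\cA)$ be the least genus of a surface carrying a Morse--Smale diffeomorphism with $\cAP(f)=\cA$, in the orientation-preserving, orientation-reversing and non-orientable cases respectively. Theorem~\ref{thm:main} reduces the computation of each of them to a finite search among admissible polynomials.

Let $n_0$ be the least even element of $\cA$ if the number of even elements is odd, and let $n_0=0$ otherwise. Define $n_1$ in the same way from the odd elements. The upper bound below was obtained in \cite{GMM} for arbitrary homeomorphisms.

\begin{theorem}\label{thm:bounds}
If $\cA$ is finite and $\max\cA\geq3$, then
\[
\frac{\max\cA}{6}\ \leq\ g^+(\cA)\ \leq\ 1+\frac12\Big(n_0+n_1+\sum_{n\in\cA}n\Big).
\]
The lower bound is attained for $\cA=\{1,g,2g,3g,6g\}$, for every $g\geq1$. The upper bound is attained whenever no element of $\cA$ divides another.
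\end{theorem}

\begin{proof}
Let $N=\max\cA$ and $\cAP(f)=\cA$. The multiplicity of $\Phi_N$ in $P_f$ is $-a_N\neq0$. So $\Phi_N$ divides one of the factors in Lemma~\ref{lem:algebra}(c). That factor is either $\Phi_N$ with $N$ a prime power, of degree at least $N/2$, or $\Phi_{pq}(t^m)$ with $N\mid pqm$, of degree $(p-1)(q-1)m\geq N/3$. This gives the lower bound. It is attained by the polynomial $\Phi_6(t^g)$.

For the upper bound, put $a_n=-2$ for $n\in\cA\cap\{n_0,n_1\}$, $a_n=-1$ for the other $n\in\cA$, and $a_n=0$ elsewhere. This sequence satisfies Theorem~\ref{thm:main}(1). If no element of $\cA$ divides another, then in any realization $-a_n$ is the multiplicity of $\Phi_n$ for each $n\in\cA$. So $a_n\leq-1$, and the parity conditions show that our choice is optimal.
\end{proof}

\begin{remark}
The ratio of $g^+(\cA)$ to the least genus for arbitrary orientation-preserving homeomorphisms is unbounded. Let $N$ be the product of the first $k\geq2$ primes, and let $\cA$ be the set of its divisors. By \cite{GMM}, there is a homeomorphism with polynomial $\Phi_N$ in genus $\varphi(N)/2$, and its set of algebraic periods is $\cA$. On the other hand $g^+(\cA)\geq N/6$, and $N/\varphi(N)\to\infty$.
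\end{remark}

The next theorem shows that there is no efficiently computable formula for the minimal genus, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:NP}
Computing any one of $g^+(\cA)$, $g^-(\cA)$, $g^{\rm no}(\cA)$ from the binary expansions of the elements of $\cA$ is NP-hard. The same holds for the least genus among all orientation-preserving homeomorphisms.
\end{theorem}

\begin{proof}
It is NP-hard to find the size $\alpha$ of a largest independent set in a simple graph of maximum degree at most $3$ \cite{GJS}. Let $k$ be the number of vertices. After adding disjoint triangles, we may assume that $k$ is large and $\alpha\leq k/2$.

Divide $[k^3,2k^3]$ into $10k$ equal intervals. By Chebyshev's estimate one of them contains at least $3k$ primes, and these can be found in polynomial time. Assign distinct primes from this interval to the edges. Give each vertex $v$ a further $3-\deg v$ primes of its own from the interval. Let $n_v$ be the product of the three primes at $v$, and let $N$ be the product of all primes used. Put
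\[
\cA=\{1,N\}\cup\{n_v\}_v,\qquad w_v=n_v-1,\qquad W=\sum_vw_v.
\]
For large $k$ we have $N-1\geq3W$, and all $w_v$ lie in $[w,(1+1/k)w)$, where $w=\min w_v$. Let $\mu$ be the maximum of $\sum_{v\in I}w_v$ over independent sets $I$. Then $\alpha=\lfloor\mu/w\rfloor$. So it suffices to prove that
\begin{equation}\label{eq:NP}
2g^+(\cA)=g^{\rm no}(\cA)-1=g^-(2\cA)=N-1+W-2\mu.
\end{equation}

Consider any homeomorphism realizing $\cA$, or $2\cA$ in the reversing case. By \eqref{eq:P}, its characteristic polynomial is $R(t)$, or $R(t^2)$ respectively, where
\[
R=[1]^e\Big(\frac{[N]}{[1]}\Big)^{b}\prod_v\Big(\frac{[n_v]}{[1]}\Big)^{b_v},\qquad e\geq0,\quad b\neq0,\quad b_v\neq0.
\]
The multiplicities of $\Phi_N$ and $\Phi_{n_v}$ in $R$ are $b$ and $b+b_v$. If $p$ is the prime of an edge $uv$, the multiplicity of $\Phi_p$ is $b+b_u+b_v$. All of these are non-negative. If $b\geq2$, then
\[
\deg R\geq b(N-1-W)\geq N-1+W.
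\]
If $b=1$, then the vertices with $b_v<0$ have $b_v=-1$ and form an independent set. In both cases $\deg R\geq N-1+W-2\mu$.

Conversely, let $I$ be an independent set of weight $\mu$, and put
\[
R=\frac{[N]\,[1]^{|I|-1}}{\prod_{v\in I}[n_v]}\cdot\prod_{v\notin I}\frac{[n_v]}{[1]}.
\]
The numbers $n_v$, $v\in I$, are pairwise coprime. So the first factor is a polynomial, and $R$ is admissible by Lemmas~\ref{lem:sort} and~\ref{lem:algebra}(a). It has degree $N-1+W-2\mu$ and does not vanish at $\pm1$. The total exponent of $[1]$ in this expression is $2|I|-k-1<0$, so $1$ (respectively $2$) is an algebraic period. Theorem~\ref{thm:main} realizes $R(t)$ in cases (1) and (3), and $R(t^2)$ in case (2). This proves \eqref{eq:NP}. The lower bound was valid for all homeomorphisms, which gives the last assertion.
\end{proof}

\subsection{Linear inequalities}
The sequences realized by orientation-preserving homeomorphisms are described in \cite{GMM} by linear inequalities and two parity conditions. In the Morse--Smale case, such a description holds only after passing to a power of the polynomial.

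\begin{proposition}\label{prop:convex}
Let $P=\prod_{n\mid N}[n]^{b_n}$ with $b_n\in\ZZ$. Some positive power of $P$ is an admissible polynomial if and only if $\sum b_n\psi(n)\geq0$ for every function $\psi\geq0$ on the divisors of $N$ which is non-decreasing with respect to divisibility and satisfies
\[
\psi(\gcd(a,b))+\psi(\lcm(a,b))\geq\psi(a)+\psi(b).
\]
However, there is a polynomial $P$ with $P(\pm1)\neq0$ such that $P^2$ is admissible and $P$ is not.
\end{proposition}

\begin{proof}
An admissible power of $P$ is a product of factors $[1]$, $\Phi_p(t^m)$ with $pm\mid N$, and $\Phi_{pq}(t^m)$ with $pqm\mid N$. By Lemma~\ref{lem:algebra}(a),(b), the linear forms which are non-negative on the exponent vectors of these factors are exactly the functions $\psi$ in the statement. The first assertion follows from Farkas' lemma over $\QQ$.

For the second, let $e_K$, $K\subset\{1,\dots,5\}$, be the basis of $\ZZ^{32}$. Consider the semigroup generated by the vectors $e_{K\cup i}+e_{K\cup j}-e_K-e_{K\cup i\cup j}$, where $i\neq j$ lie outside $K$. Hemmecke, Morton, Shiu, Sturmfels and Wienand \cite[Theorem 4.1 and its proof]{HMSSW} found an integer vector $\mathbf b$ which is not in this semigroup, although $2\mathbf b$ is. Choose distinct primes $p_1,\dots,p_5$, put $p_K=\prod_{i\in K}p_i$, and send $e_K$ to $[p_K]^{-1}$. The generators go to the polynomials $\Phi_{p_ip_j}(t^{p_K})$.

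Let $P$ be the image of $\mathbf b$. Then $P^2$ is admissible, so $P$ is a polynomial. The orders of its roots divide $p_1\cdots p_5$, and none of them is $1$ or a prime. A factorization of $P$ as in Lemma~\ref{lem:algebra}(c) could therefore contain only the polynomials $\Phi_{p_ip_j}(t^{p_K})$. This would put $\mathbf b$ in the semigroup.
\end{proof}

The Dold sequence of this $P$ satisfies the parity conditions of Theorem~\ref{thm:main}(1) and is the midpoint of the realizable sequences corresponding to $1$ and $P^2$. Yet no Morse--Smale diffeomorphism realizes it.

Finally, Koberda and Michalak \cite[Problem 1]{KM} ask for the image of the classes of algebraically finite type in $Sp(2g,\ZZ)$. Proposition~\ref{prop:necessity} and Theorem~\ref{thm:main} determine the characteristic polynomials of the matrices in this image. We do not determine which integral conjugacy classes with a given admissible polynomial belong to it.

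\end{document}
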